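\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\gap}{\operatorname{gap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}[1]{\mathsf{#1}}

\title{The Complexity of Schur-Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of deciding whether $s_\lambda s_\mu-s_\alpha s_\beta$ is
Schur-positive. With the partitions written in unary, the problem is complete for
$\cl{coNP}^{\cl{PP}}$, a class containing the whole polynomial hierarchy. The same holds for
differences of two skew Schur functions, and already for the differences
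$s_{\mu'}s_{\mu^c}-s_{\nu'}s_{\nu^c}$ of Ballantine and Orellana, when $\nu$ may be any partition
contained in $\mu$. Thus, unless the polynomial hierarchy collapses, none of these families has a
Schur-positivity criterion lying in it. We also show that every inequality between two skew Schur
functions is equivalent to one of the Ballantine--Orellana form.
\end{abstract}
\maketitle

\section*{Introduction}

A symmetric function is \emph{Schur-positive} when it is a non-negative integer combination of the
Schur functions $s_\lambda$, that is, when it is the character of a polynomial representation of the
general linear group. We write $f\ge g$ if $f-g$ is Schur-positive. A basic question of the subject
asks which differences
\begin{equation}\label{general}
s_\lambda s_\mu-s_\alpha s_\beta
\end{equation}
have this property. Equivalently, it asks when one tensor product of two irreducible representations
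is contained in another. Lam, Postnikov and Pylyavskyy \cite{LPP} describe it as a higher analogue of
Klyachko's problem on the non-vanishing of Littlewood--Richardson coefficients. That problem has a
complete answer, which can be checked in polynomial time \cite{KT,DM}.

Many sufficient conditions for the Schur-positivity of \eqref{general} have been proposed or proved;
see \cite{O,FFLP,BM,LPP}, and the recent theorem of Speyer \cite{Sp} with its extensions
\cite{LN,Liu}. Necessary conditions were given by McNamara \cite{M}. Conditions that are both
necessary and sufficient are rare. Ballantine and Orellana \cite{BO}, starting from the Kronecker
product of a hook and a square, conjectured such a criterion for
\begin{equation}\label{square}
s_{\mu'}s_{\mu^c}-s_{\nu'}s_{\nu^c}
\end{equation}
when $\mu$ is obtained from $\nu$ by adding one box. Here $\mu'$ is the conjugate of $\mu$, and
$\mu^c$ is its complement in a square $(m^m)$ with $m\ge\mu_1+\ell(\mu)$.

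In this paper we ask whether a criterion for \eqref{general} can exist at all, and we answer by
finding the exact complexity of the problem. Partitions are always written in unary, so an input is as
long as its Young diagrams are large. We write $\supp f$ for the set of $\theta$ such that $s_\theta$
occurs in $f$.

\begin{maintheorem}
Each of the following problems is $\cl{coNP}^{\cl{PP}}$-complete under polynomial-time many-one
reductions.
\begin{enumerate}
\item[(P1)] Given skew shapes $A$ and $B$, decide whether $s_A\ge s_B$.
\item[(P2)] Given partitions $\lambda,\mu,\alpha,\beta$, decide whether
$s_\lambda s_\mu\ge s_\alpha s_\beta$.
\item[(P3)] Given partitions $\nu\subseteq\mu$, decide whether
$s_{\mu'}s_{\mu^c}\ge s_{\nu'}s_{\nu^c}$.
\end{enumerate}
They remain hard on instances in which the support of the left side contains the support of the right
side.
\end{maintheorem}

Consider any condition on the diagrams that is built from polynomial-time tests and a fixed number of
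quantifiers over objects of polynomial size, such as partitions, tableaux, hives or Horn triples. By
the Main Theorem, no such condition characterizes the Schur-positivity of \eqref{general} or
\eqref{square}, unless the polynomial hierarchy $\cl{PH}$ collapses. This stays true after imposing
every necessary condition that follows from containment of supports, including those of \cite{M}.
Under the same hypothesis, we obtain an explicit family of Schur-positive differences \eqref{square}
whose coefficients have no combinatorial rule, in the sense that they are not in $\cl{\#P}$.

The closest earlier results concern a single coefficient. Narayanan \cite{N} proved that computing a
Littlewood--Richardson coefficient is $\cl{\#P}$-complete for binary input, and this is now known for
unary input as well \cite{Dich}. We do not use these results. A reduction to \eqref{general} must
control the signs of exponentially many coefficients at once, and it has only two terms with which to
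do so. Writing a signed count as a difference of two unsigned counts, as we do in Section 4, is in the
spirit of Curticapean's parity separation for perfect matchings \cite{C}, although the construction is
different. The passage from hardness to the absence of a combinatorial rule follows Ikenmeyer, Pak and
Panova \cite{IPP}.

Section 1 fixes notation and states the facts that we quote. In Section 2 we turn an arbitrary
inequality $s_A\ge s_B$ into one of the form \eqref{square}. In Section 3 we show how to make all
coefficients outside a given rectangle non-negative while leaving those inside unchanged. Section 4
realizes an arbitrary product of signed sums of ribbon Schur functions within a difference of just two
skew Schur functions. In Section 5 we encode a Boolean circuit as such a product and prove the Main
Theorem. Section 6 contains final remarks.

\section{Preliminaries}

\subsection{Partitions and Schur functions}

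We follow \cite{Mac} and \cite[Chapter 7]{St}. The ring of symmetric functions is $\Lambda$, and
$h_k,e_k,p_k$ are the complete, elementary and power sum symmetric functions. The adjoint of
multiplication by $g$ for the Hall inner product is $g^\perp$. If $g\ge0$, then $g^\perp$ preserves
the order $\ge$.

A skew shape is given as a pair of partitions. We write $A\times B$ for a skew shape made of copies of
$A$ and $B$ that share no row or column, so that $s_{A\times B}=s_As_B$. In particular, any product of
skew Schur functions, $h$'s and $e$'s is a skew Schur function. Hence (P3) is a special case of (P2),
and (P2) is a special case of (P1).

We use the following standard consequences of the Littlewood--Richardson rule.
\begin{enumerate}
\item[(F1)] If $s_\kappa$ occurs in $s_A$, then the rows of $A$ have length at most $\kappa_1$ and its
columns have length at most $\ell(\kappa)$.
\item[(F2)] If $|A|=N$, then $s_A\le h_1^N$. Thus $\langle s_A,s_B\rangle\le N!$ for every skew shape
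$B$. If $N\le d$, then $s_A^\perp h_1^d$ is a positive integer multiple of $h_1^{d-N}$.
\item[(F3)] Let $\theta$ be the partition formed by all the parts of $\alpha^1,\dots,\alpha^k$. Then
$s_\theta$ occurs once in $s_{\alpha^1}\cdots s_{\alpha^k}$, and every partition in the support of
this product dominates $\theta$.
\item[(F4)] If $\lambda^c$ is the complement of $\lambda$ in a rectangle $\rho$, then
$\langle s_\rho,s_{\lambda^c}f\rangle=\langle s_\lambda,f\rangle$ for all $f\in\Lambda$.
\end{enumerate}
Lam, Postnikov and Pylyavskyy \cite[Theorem 5]{LPP} proved that for any two skew shapes
\[
s_{\lambda/\mu}\,s_{\nu/\rho}\le
s_{(\lambda\vee\nu)/(\mu\vee\rho)}\,s_{(\lambda\wedge\nu)/(\mu\wedge\rho)},
\]
where $\vee$ and $\wedge$ denote union and intersection of diagrams. For the shapes $\alpha/\tau$ and
$\beta/\beta$ this gives
\begin{equation}\label{cut}
s_{\alpha/\tau}\le s_{\alpha/\beta}\,s_{\beta/\tau}\qquad(\tau\subseteq\beta\subseteq\alpha).
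\end{equation}

\subsection{Ribbons}

A word $w$ in the letters $0,1$ describes a ribbon with $|w|+1$ boxes. We start at its southwest box
and step right for each $0$ and up for each $1$. Let $r_w$ be the skew Schur function of this ribbon;
the empty word gives $r_\emptyset=h_1$. We have
\begin{equation}\label{ribbonrules}
r_ur_v=r_{u0v}+r_{u1v},\qquad h_k=r_{0^{k-1}},\qquad
p_k=\sum_{j=0}^{k-1}(-1)^jr_{1^j0^{k-1-j}}.
\end{equation}

For words $u,w,v$, let $D(u,w,v)$ be the skew shape consisting of the ribbon $u1w0v$ and a second copy
of its subribbon $w$, moved one step down and one step to the right. For example,
$D(\emptyset,\emptyset,\emptyset)=(2,2)$. These two ribbons form an outside decomposition, and the
determinant of Hamel and Goulden \cite{HG} (see also \cite{LP}) reads
\begin{equation}\label{HG}
s_{D(u,w,v)}=r_{u1w0v}\,r_w-r_{u1w}\,r_{w0v}.
\end{equation}

\subsection{Complexity classes}

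Comparing the values of two $\cl{\#P}$ functions is a problem in $\cl{PP}$. Toda \cite{To} proved that
$\cl{PH}\subseteq\cl{P}^{\cl{PP}}$, so $\cl{PH}$ lies in both $\cl{NP}^{\cl{PP}}$ and
$\cl{coNP}^{\cl{PP}}$. For a Boolean circuit $\Gamma(X,Y)$ with two groups of input bits, put
\[
\gap_\Gamma(X)=\sum_Y(-1)^{\Gamma(X,Y)}.
\]
The problem \textsc{E-Majsat} asks whether there is an $X$ such that $\Gamma(X,Y)=1$ for more than
half of the $Y$. It is $\cl{NP}^{\cl{PP}}$-complete \cite{LGM}. Hence it is
$\cl{coNP}^{\cl{PP}}$-complete to decide whether $\gap_\Gamma(X)\ge0$ for all $X$.

Throughout, to \emph{construct} an object means to do so in deterministic polynomial time, with all
integers written in unary.

\section{Skew shapes in a square}

For a partition $\nu$, set
\[
F_\nu=\sum_{\tau\subseteq\nu\wedge\nu'}s_{\nu'/\tau}\otimes s_{\nu/\tau}\in\Lambda\otimes\Lambda .
\]
We order $\Lambda\otimes\Lambda$ by the coefficients in the basis $s_\gamma\otimes s_\eta$. The
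following lemma is a restatement of the coefficient formula in \cite[Section 1.3]{BO}.

\begin{lemma}\label{Flemma}
Let $\nu\subseteq\mu$, and take complements in $(m^m)$ with $m\ge\mu_1+\ell(\mu)$. Then
\[
s_{\nu'}s_{\nu^c}=\sum\langle F_\nu,s_\gamma s_\sigma\otimes s_\eta\rangle\,
s_{(\eta^c+\gamma,\sigma)},
\]
summed over $\eta\subseteq\mu$ and partitions $\gamma,\sigma$ with $\ell(\gamma)\le\mu_1$ and
$\sigma_1\le\ell(\mu)$. Consequently \eqref{square} is Schur-positive if and only if $F_\mu\ge F_\nu$.
\end{lemma}

\begin{proof}
A partition $\theta$ in the support of $s_{\nu'}s_{\nu^c}$ contains $\nu^c$. By (F1) it has the stated
form, with $\gamma$ to the right of the square and $\sigma$ below it. If $\eta\not\subseteq\nu$, both
coefficients vanish. Otherwise, by the bound on $m$, the shape $\theta/\nu^c$ consists of $\gamma$,
$\sigma$ and the rotation of $\nu/\eta$, and no two of these share a row or column. So the coefficient
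of $s_\theta$ is
\[
\langle s_{\nu'},s_\gamma s_\sigma s_{\nu/\eta}\rangle
=\sum_\tau\langle s_{\nu'/\tau},s_\gamma s_\sigma\rangle\langle s_{\nu/\tau},s_\eta\rangle .
\]
This proves the formula, which also applies with $\nu=\mu$. Thus $F_\mu\ge F_\nu$ implies that
\eqref{square} is Schur-positive. For the converse take $\sigma=\emptyset$, and note that every term
$s_\gamma\otimes s_\eta$ of $F_\mu$ or $F_\nu$ has $\gamma\subseteq\mu'$ and $\eta\subseteq\mu$.
\end{proof}

\begin{theorem}\label{embed}
Given skew shapes $A,B$ with $N$ boxes each, one can construct $\nu\subseteq\mu$ with the following
properties.
\begin{enumerate}
\item[(a)] The difference \eqref{square} is Schur-positive if and only if $s_A\ge s_B$.
\item[(b)] For $\gamma\vdash N$, the coefficient of $s_{(\gamma')^c+\gamma}$ in \eqref{square} is
$\langle s_A,s_\gamma\rangle^2-\langle s_B,s_\gamma\rangle^2$.
\item[(c)] If $\supp s_A\supseteq\supp s_B$, then
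$\supp(s_{\mu'}s_{\mu^c})\supseteq\supp(s_{\nu'}s_{\nu^c})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $B=\alpha/\beta$, let $k=\ell(\alpha)$, and put $\nu=((k^k)+\beta,\alpha')$. Then
$\nu'=((k^k)+\alpha,\beta')$. The partition $\kappa=\nu\wedge\nu'=((k^k)+\beta,\beta')$ satisfies
$\nu'/\kappa=B$ and $\nu/\kappa=B'$. By \eqref{cut},
\begin{equation}\label{upper}
F_\nu\le(s_B\otimes s_{B'})\,G,\qquad\text{where }
G=\sum_{\tau\subseteq\kappa}s_{\kappa/\tau}\otimes s_{\kappa/\tau}.
\end{equation}

Write $A=\lambda/\pi$ and $l=\ell(\kappa)$. We place a copy of $\kappa$ in both $\lambda$ and $\pi$ by
setting
\[
\hat\lambda=(\lambda_1+\kappa_1,\dots,\lambda_1+\kappa_l,\lambda),\qquad
\hat\pi=(\lambda_1+\kappa_1,\dots,\lambda_1+\kappa_l,\pi).
\]
Let $K=\max(N,\ell(\hat\lambda),\nu_1,\ell(\nu))$ and $\mu=((K^K)+\hat\pi,\hat\lambda')$. Then
$\nu\subseteq\mu$. As before, $\mu'/(\mu\wedge\mu')=A$ and $\mu/(\mu\wedge\mu')=A'$. For
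$\tau\subseteq\kappa$, let $\hat\tau$ be obtained from $\mu\wedge\mu'$ by shortening row $i$ to
$K+\lambda_1+\tau_i$ for $1\le i\le l$. Then $\mu'/\hat\tau=(\kappa/\tau)\times A$ and
$\mu/\hat\tau=(\kappa/\tau)\times A'$. Keeping only these terms of $F_\mu$, we get
\begin{equation}\label{lower}
F_\mu\ge(s_A\otimes s_{A'})\,G.
\end{equation}

If $cs_A\ge s_B$ for some positive integer $c$, then $cs_{A'}\ge s_{B'}$, and so
$c^2F_\mu\ge F_\nu$ by \eqref{upper} and \eqref{lower}. Together with Lemma \ref{Flemma}, this proves
(c), and for $c=1$ it proves the ``if'' part of (a). The part of $F_\mu-F_\nu$ of bidegree $(N,N)$ is
$s_A\otimes s_{A'}-s_B\otimes s_{B'}$. Taking the coefficient of $s_\gamma\otimes s_{\gamma'}$ gives
(b), which implies the ``only if'' part of (a).
\end{proof}

\section{Schur-positivity inside a rectangle}

We now discard all coefficients of $s_A-s_B$ that lie outside a given rectangle. We multiply $s_B$ by
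one Schur function $s_R$, and we multiply $s_A$ by a skew Schur function $s_E$. The latter contains
$s_R$ once, but its coefficients become exponentially large as soon as a single box goes to an
unwanted place.

\begin{proposition}\label{box}
Let $\rho=(k^l)$ be a rectangle, and let $A,B$ be skew shapes with $N$ boxes, $1\le N\le kl$. Suppose
that $s_A$ contains $s_\gamma$ for every $\gamma\vdash N$ with $\gamma\subseteq\rho$. Then one can
construct a skew shape $E$, a partition $R$ with $|R|=|E|$, and for each such $\gamma$ a partition
$R_\gamma$, so that
\[
\langle s_As_E,s_{R_\gamma}\rangle=\langle s_A,s_\gamma\rangle,\qquad
\langle s_Bs_R,s_{R_\gamma}\rangle=\langle s_B,s_\gamma\rangle,
\]
and $\langle s_As_E,s_\theta\rangle\ge\langle s_Bs_R,s_\theta\rangle$ for every other partition
$\theta$.
\end{proposition}

\begin{proof}
Put $t=N^2+2N$. The partition $R$ consists of $t+1$ \emph{blocks} followed by $l$ rows of length $2t$.
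The $i$-th block from the top has $N+1$ rows of length $k+2t(t+2-i)$. The last block has width $k+2t$.
Below it, and to the right of the last $l$ rows, there is thus an empty copy of $\rho$. We call it the
\emph{notch}. Let $R_\gamma$ be $R$ with $\gamma$ placed in the notch.

Obtain $\lambda$ from $R$ by deleting the last $t+1$ boxes of each of the last $l$ rows and, for
$1\le i\le t$, the last $t+1-i$ boxes of the bottom row of block $i$. Set
\[
\pi=(t,t-1,\dots,1),\qquad\kappa=((t+1)^l,\pi),\qquad E=\lambda\times\kappa .
\]
Since $\kappa/((t+1)^l)=\pi$, we have
\begin{equation}\label{one}
\langle s_E,s_R\rangle=\langle s_\kappa,s_{((t+1)^l)}h_\pi\rangle=\langle s_\pi,h_\pi\rangle=1.
\end{equation}

It is enough to consider $\theta\supseteq R$ with $|\theta/R|=N$, since no other $\theta$ occurs in
$s_Bs_R$. The boxes of $\theta/R$ in the last $l$ rows of $R$ lie in the notch, because a box beyond
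the notch would force more than $N$ new boxes in column $k+2t+1$. They form a partition
$\gamma\subseteq\rho$. The remaining boxes form a skew shape $\delta$, which is a union of straight
shapes at the other outer corners of $R$. Each of these has at most $N$ rows and at most $N\le t-1$
columns. Therefore $\delta$ shares no row or column with $R/\lambda$. Let $d=|\delta|$.

\smallskip
\noindent\emph{Case $d=0$.} Here $\theta=R_\gamma$, and
$\langle s_Bs_R,s_\theta\rangle=\langle s_B,s_\gamma\rangle$. Suppose that $\psi\subseteq\theta$ lies
in $\supp s_E$. By (F1), the rows of $\psi/\lambda$ have length at most $t+1$, so $\psi$ has no box in
the notch. Thus $\psi\subseteq R$, and $\psi=R$ because the sizes agree. By \eqref{one},
$\langle s_As_E,s_\theta\rangle=\langle s_A,s_\gamma\rangle$.

\smallskip
\noindent\emph{Case $d\ge1$.} Obtain $\psi$ from $R$ by adding $\delta$ and deleting the last box of
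the bottom row of each of the blocks $1,\dots,d$. Then $s_{\theta/\psi}=s_\gamma h_1^d$. Since
$\gamma$ extends to a partition of $N$ inside $\rho$, the hypothesis on $A$ gives
$\langle s_A,s_{\theta/\psi}\rangle\ge1$.

Let $\tau$ be $\pi$ with one box removed from each of its last $d$ rows, so that
$s_{\pi/\tau}=h_1^d$. Then $s_\delta^\perp s_\pi\ge s_\tau$. Computing as in \eqref{one},
\[
\langle s_E,s_\psi\rangle=\langle s_\pi,s_\delta h_{\pi-(1^d)}\rangle
\ge\langle s_\tau,h_{\pi-(1^d)}\rangle .
\]
The right side counts semistandard tableaux of shape $\tau$ and type $\pi-(1^d)$. To produce such a
tableau, first fill each row $i$ with the label $i$. For $i<d$, change the last label of row $i$ to
$t-d+1+i$. Then choose any chain $d=i_0<i_1<\dots<i_q=t-d+1$, and change the last label of row
$i_{j-1}$ to $i_j$ for each $j$. The type is now $\pi-(1^d)$. The filling is semistandard, because
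each changed label has increased and has no box below it. The $2^{t-2d}$ chains give distinct
tableaux. Using (F2), we conclude that
\[
\langle s_As_E,s_\theta\rangle\ge2^{t-2d}\ge2^{N^2}\ge N!\ge
\langle s_B,s_{\theta/R}\rangle=\langle s_Bs_R,s_\theta\rangle.\qedhere
\]
\end{proof}

\begin{corollary}\label{skewing}
Let $A,B,C$ be skew shapes with $|A|=|B|=|C|+n$, and suppose that $s_C^\perp s_A\ge h_1^n$. One can
construct skew shapes $\tilde A,\tilde B$ of equal size, and for each $\sigma\vdash n$ a partition
$\tilde\sigma$, such that
\[
\langle s_{\tilde A}-s_{\tilde B},s_{\tilde\sigma}\rangle
=\langle s_C^\perp(s_A-s_B),s_\sigma\rangle ,
\]
all other coefficients of $s_{\tilde A}-s_{\tilde B}$ are non-negative, and
$\supp s_{\tilde A}\supseteq\supp s_{\tilde B}$.
\end{corollary}

\begin{proof}
Write $A=\lambda/\pi$ and $B=\alpha/\beta$. Take complements in the smallest square $\rho$ of side
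greater than $n$ that contains $\lambda$ and $\alpha$. Put $A_1=\lambda^c\times\pi\times C$ and
$B_1=\alpha^c\times\beta\times C$. Both have $|\rho|-n$ boxes, and the partitions of this size inside
$\rho$ are exactly the $\sigma^c$ with $\sigma\vdash n$. Applying (F4) twice,
\[
\langle s_{A_1},s_{\sigma^c}\rangle=\langle s_\rho,s_{\lambda^c}s_\pi s_Cs_\sigma\rangle
=\langle s_\lambda,s_\pi s_Cs_\sigma\rangle=\langle s_C^\perp s_A,s_\sigma\rangle,
\]
and the same holds for $B_1$ and $B$. The last quantity is positive, so Proposition \ref{box} applies
to $A_1$ and $B_1$. Take $\tilde A=A_1\times E$, $\tilde B=B_1\times R$ and
$\tilde\sigma=R_{\sigma^c}$. The containment of supports holds because every $s_{\tilde\sigma}$ occurs
in $s_{\tilde A}$.
\end{proof}

\section{Products of signed sums of ribbons}

In view of Corollary \ref{skewing}, we want to know which symmetric functions have the form
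$s_C^\perp(s_A-s_B)$ with $A,B,C$ small.

\begin{defi}
The \emph{weight} of a word $w$ with $a$ zeros and $b$ ones is $z^w=x^ay^b$. A \emph{list of degree
$d$} is a non-empty formal sum $\xi=\sum_i\pm w_i$ of words of length $d-1$. Repetitions are allowed
and are written out. We put
\[
r_\xi=\sum_i\pm r_{w_i},\qquad\tilde r_\xi=\sum_i\pm\frac{r_{w_i}}{z^{w_i}} .
\]
The list is \emph{balanced} if all its words have the same weight, which is then denoted by $z^\xi$.
\end{defi}

\begin{theorem}\label{realize}
Let $\xi_1,\dots,\xi_q$ be lists whose degrees add up to $n_0$. One can construct skew shapes $A,B,C$
with $|A|=|B|=|C|+n_0$ such that $s_C^\perp s_A\ge h_1^{n_0}$ and $s_C^\perp(s_A-s_B)$ is a positive
integer multiple of $r_{\xi_1}\cdots r_{\xi_q}$.
\end{theorem}

Multiplying out the product would give exponentially many ribbons. We will instead multiply two lists
at a time, and compress each product to four words.

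\subsection{Terms of lowest degree}

For $f\in\Lambda$ define
\[
f^\sharp=\sum_{a,b\ge0}x^ay^b\,(h_ae_b)^\perp f\in\Lambda[x,y].
\]
The map $f\mapsto f^\sharp$ is a ring homomorphism, because $\sum h_ax^a$ and $\sum e_by^b$ are
group-like. We write $O(d)$ for terms whose degree in $\Lambda$ is at least $d$. If $f$ is
homogeneous, then the degree in $\Lambda$ of a term of $f^\sharp$ determines its total degree in $x$
and $y$, and conversely.

Let $f(x|y)$ be the part of $f^\sharp$ of degree $0$ in $\Lambda$. Then
\begin{equation}\label{coproduct}
s_{\lambda/\mu}^\sharp=\sum_{\mu\subseteq\tau\subseteq\lambda}s_{\tau/\mu}(x|y)\,s_{\lambda/\tau}.
\end{equation}
By the Pieri rules, $s_A(x|y)=0$ if $A$ contains a $2\times2$ square, and $r_w(x|y)=(x+y)z^w$. In
particular $r_w^\sharp$ is invertible in the completion of $\mathbb Q(x,y)\otimes\Lambda$ with respect
to degree. All quotients below are taken in this ring.

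\begin{lemma}\label{lowest}
For words $u,w,v$ and letters $a,b$, let $\Delta_{ab}=r_{uawbv}r_w-r_{uaw}r_{wbv}$. Then
$\Delta_{ab}=\pm\Delta_{10}$, and
\[
\Delta_{10}^\sharp=(x+y)\,z^{u1w0v}\,r_w+O(|w|+2).
\]
\end{lemma}

\begin{proof}
The first rule in \eqref{ribbonrules} gives $\Delta_{0b}+\Delta_{1b}=0$ and
$\Delta_{a0}+\Delta_{a1}=0$. By \eqref{HG}, $\Delta_{10}$ is the skew Schur function of $D(u,w,v)$, to
which we apply \eqref{coproduct}. If $\tau/\mu$ contains a box of the moved copy of $w$, then it
contains a $2\times2$ square and contributes nothing. So the term of lowest degree arises when
$\tau/\mu$ is the whole ribbon $u1w0v$.
\end{proof}

\begin{lemma}\label{step}
Let $t\in\{1,2\}$, and let $\xi_1,\dots,\xi_t$ be lists with $L$ words in all, whose degrees add up to
$d$. For any $a,b>8Ld$ one can construct a balanced list $\zeta$ of $2^t$ words, with
$z^\zeta=x^ay^b$, such that
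\[
r_\zeta^\sharp=\frac{(x+y)^{t+1}}{(xy)^t}\,z^\zeta\prod_{i=1}^t\tilde r_{\xi_i}+O(d+1).
\]
Half of the words of $\zeta$ have each sign, and all of them begin with $(01)^d$.
\end{lemma}

\begin{proof}
Let $c=(01)^d$. For non-empty words $u_1,\dots,u_k$ write $[u_1,\dots,u_k]=cu_1cu_2c\cdots cu_kc$.
Since $r_c$ has degree greater than $d$, Lemma \ref{lowest} with $w=c$ gives
$r_{ucv}^\sharp r_c^\sharp=r_{uc}^\sharp r_{cv}^\sharp+O(d+1)$ for all non-empty $u,v$. By induction
on $k$,
\begin{equation}\label{mult}
r_{[u_1,\dots,u_k]}^\sharp=r_c^\sharp\prod_{j=1}^k\frac{r_{cu_jc}^\sharp}{r_c^\sharp}+O(d+1).
\end{equation}

Fix a word $w$, and put $g_{ij}=r_{ciwjc}$ for letters $i,j$. In the determinant below, add the first
column to the second and then the first row to the second. By \eqref{ribbonrules},
\begin{equation}\label{cross}
\begin{vmatrix}g_{10}&g_{11}\\ g_{00}&g_{01}\end{vmatrix}
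=\begin{vmatrix}r_{c1w0c}&r_cr_{c1w}\\ r_cr_{w0c}&r_c^2r_w\end{vmatrix}
=r_c^2\,(r_{c1w0c}r_w-r_{c1w}r_{w0c}).
\end{equation}
By Lemma \ref{lowest}, the image of \eqref{cross} under $\sharp$ has lowest term
$(x+y)^3xy\,(z^c)^4z^wr_w$. The lowest term of $g_{11}^\sharp g_{00}^\sharp$ is
$(x+y)^2(xy)^2(z^c)^4(z^w)^2$. Hence
\begin{equation}\label{ratio}
\frac{g_{10}^\sharp g_{01}^\sharp}{g_{11}^\sharp g_{00}^\sharp}
=1+\frac{x+y}{xy}\cdot\frac{r_w}{z^w}+O(|w|+2).
\end{equation}

From $\xi_i$ we form two sequences of words, $\mathbf P_i$ and $\mathbf Q_i$. For a term $+w$, put
$1w0,\,0w1$ in $\mathbf P_i$ and $1w1,\,0w0$ in $\mathbf Q_i$. For a term $-w$, do the opposite. The
two sequences have the same total weight. Let $d_i$ be the degree of $\xi_i$. By \eqref{ratio},
\[
\Pi_i:=\prod_{v\in\mathbf P_i}r_{cvc}^\sharp\Big/\prod_{v\in\mathbf Q_i}r_{cvc}^\sharp
=1+\frac{x+y}{xy}\,\tilde r_{\xi_i}+O(d_i+1).
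\]
Let $u$ be a padding word. For $t=1$ define $\zeta=[\mathbf P_1,u]-[\mathbf Q_1,u]$, and for $t=2$
define
\[
\zeta=[\mathbf P_1,\mathbf P_2,u]-[\mathbf P_1,\mathbf Q_2,u]
-[\mathbf Q_1,\mathbf P_2,u]+[\mathbf Q_1,\mathbf Q_2,u].
\]
Outside $u$, each letter occurs at most $(2L+2)d+2L(d+1)\le8Ld$ times in each word. So a non-empty $u$
can be chosen with $z^\zeta=x^ay^b$. Let $Q$ be the last word of $\zeta$. By \eqref{mult},
\[
r_\zeta^\sharp=r_Q^\sharp\prod_{i=1}^t(\Pi_i-1)+O(d+1).
\]
The lemma follows, since $r_Q^\sharp=(x+y)z^\zeta+O(1)$.
\end{proof}

\begin{example}
Identity \eqref{cross} holds for every word $c$. When $c$ and $w$ are both empty it says that
$s_{21}^2-h_3e_3=h_1^2s_{22}$. Both sides equal $s_{42}+s_{33}+2s_{321}+s_{222}+s_{2211}$. The two
hooks in $s_{21}^2$ have cancelled, so the image under $\sharp$ has no term of degree $0$.
\end{example}

\subsection{Products of balanced lists}

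\begin{lemma}\label{product}
Let $\zeta_1,\dots,\zeta_q$ be balanced lists and let $k_1,\dots,k_l$ be positive integers. Let
$S\ge2$ be an upper bound for $q+l$, for each $k_j$, and for the degree and the number of words of
each $\zeta_i$. In time polynomial in $S$ one can find a balanced list $\zeta$, an integer $M\ge0$, and
a product $T$ of $h$'s and $e$'s, such that
\[
T^\perp r_\zeta=k_1\cdots k_l\,r_{\zeta_1}\cdots r_{\zeta_q},\qquad
z^\zeta=(xy)^Mz^{\zeta_1}\cdots z^{\zeta_q}.
\]
Moreover, $T$ and $M$ depend only on $q$, $l$ and $S$.
\end{lemma}

\begin{proof}
A \emph{round} with parameters $(t,U)$ acts on a collection of balanced lists that has been divided
into $g$ groups of $t$ lists each. It replaces each group by the list of Lemma \ref{step} whose weight
is $(xy)^U$ times the product of the weights in the group. This is allowed if $U>8Ld$ for each group,
and the new list then has degree at most $2U+d$. Let $F$ and $F_+$ be the products of the functions
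$r_\xi$ over the collection before and after the round. Then
\[
F_+^\sharp=\big((x+y)^{t+1}(xy)^{U-t}\big)^gF+\text{terms of higher degree in }\Lambda .
\]
Taking the highest power of $x$ in the first term gives
\begin{equation}\label{undo}
(h_{g(U+1)}\,e_{g(U-t)})^\perp F_+=F.
\end{equation}

Begin with a round with parameters $(1,9S^2)$ on $\zeta_1,\dots,\zeta_q$. Then, for each $j$, adjoin
the list made of $k_j$ copies of $+\emptyset$. Adjoin further lists $+\emptyset$ until the number of
lists is a power of two, $2^J<2S$. Each adjoined list has weight $1$, and
$(kh_1)^\sharp=k(x+y)+O(1)$. So if we increase the index of $h$ in \eqref{undo} by $2^J-q$, the
resulting operator takes the product over this collection to
$k_1\cdots k_l\,r_{\zeta_1}\cdots r_{\zeta_q}$.

Now perform $J$ rounds with $t=2$, and let $\zeta$ be the one list that remains. In the first of these
rounds $L\le2S$ and $d\le38S^2$. We take $U=609S^3$, and the new degrees are at most $1256S^3$. In
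each later round $L=8$. If the current bound on the degrees is $S'$, we take $U=129S'$, and the new
bound is $260S'$. All degrees are therefore at most $1256S^3\cdot260^J$, which is polynomial in $S$
because $2^J<2S$.

Let $T$ be the product of the functions $h_ae_b$ used to undo the rounds, and let $M$ be the sum of the
numbers $gU$ over all rounds. All parameters were chosen in terms of $q$, $l$ and $S$ alone.
\end{proof}

\subsection{Proof of Theorem \ref{realize}}

The lists $\xi_i$ need not be balanced. Lemma \ref{step} makes them balanced, at the cost of replacing
$r_{\xi_i}$ by $\tilde r_{\xi_i}$. To repair this we have to set $x=y=1$, using only skewing
operators.

Put $\Xi=r_{\xi_1}\cdots r_{\xi_q}$. Apply Lemma \ref{step} with $t=1$ to each $\xi_i$, obtaining a
balanced list $\zeta_i$. Here and below, when no weight is specified, we take the smallest allowed $a$
and $b$. Let $F=r_{\zeta_1}\cdots r_{\zeta_q}$, let $n_1$ be the sum of the degrees of the $\zeta_i$,
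and let $D=n_1+1-n_0\ge2$. By Lemma \ref{step}, there are $\phi_0,\dots,\phi_D\in\Lambda$ of degree
$n_0$ with
\[
(x+y)F^\sharp=\sum_{j=0}^Dx^{D-j}y^j\phi_j+O(n_0+1),\qquad\sum_{j=0}^D\phi_j=2^{2q+1}\,\Xi .
\]
For $w_j=0^j1^{D-j}$ we have $r_{w_j}^\sharp=(x+y)x^jy^{D-j}+O(1)$. Therefore
\begin{equation}\label{phi}
(h_De_D)^\perp(r_{w_j}F)=\phi_j .
\end{equation}

For each $j$, apply Lemma \ref{product} to the lists $\zeta_1,\dots,\zeta_q,+w_j$ and the $D$ integers
$1,\dots,j,1,\dots,D-j$. Use the same bound $S$ for all $j$. We obtain balanced lists $\omega_j$ with
\begin{equation}\label{omega}
T^\perp r_{\omega_j}=j!\,(D-j)!\;r_{w_j}F,\qquad z^{\omega_j}=z_0\,x^jy^{D-j},
\end{equation}
where $T$ and the monomial $z_0$ do not depend on $j$. In particular, the $\omega_j$ have a common
degree $d$, and $z_0$ has degree $d-1-D$.

Apply Lemma \ref{step} with $t=1$ to the list $\omega_0+\dots+\omega_D$, and call the result $P-Q$.
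Let $A$ and $B$ be the ribbons $P$ and $Q$, each together with $D-2$ isolated boxes. Thus
$s_A=r_Ph_1^{D-2}$ and $s_B=r_Qh_1^{D-2}$. Define $a,b\ge0$ by $x^ay^b=z^P/(xy\,z_0)$. Then
\[
(s_A-s_B)^\sharp=x^ay^b\,(x+y)^D\sum_{j=0}^D\frac{r_{\omega_j}}{x^jy^{D-j}}+O(d+1).
\]
Taking the coefficient of $x^ay^b$, we find
\[
(h_ae_b)^\perp(s_A-s_B)=\sum_{j=0}^D\binom Dj\,r_{\omega_j}.
\]
Let $C$ be a skew shape with $s_C=h_ae_b\,T\,h_De_D$. By \eqref{omega} and \eqref{phi},
\[
s_C^\perp(s_A-s_B)=D!\sum_{j=0}^D\phi_j=D!\,2^{2q+1}\,\Xi .
\]

It remains to bound $s_C^\perp s_A$ from below. The word $P$ begins with $(01)^d$. The $d$ boxes
reached by its first $d$ zeros are southeast corners of the ribbon, and they lie in distinct rows and
columns. Deleting them leaves $d+1$ ribbons of total weight $z^P/(xy)^d$. By \eqref{coproduct},
comparing coefficients of each monomial in $x$ and $y$,
\[
s_A^\sharp\ge(x+y)^{D+d-1}\frac{z^P}{(xy)^d}\,h_1^d
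=x^ay^b\,\frac{(x+y)^{D+d-1}}{(xy)^{d-1}/z_0}\,h_1^d .
\]
The denominator $(xy)^{d-1}/z_0$ is a monomial of degree $D+d-1$ with non-negative exponents, so it
occurs in the numerator. Hence $(h_ae_b)^\perp s_A\ge h_1^d$. By (F2),
$s_C^\perp s_A\ge h_1^{n_0}$.

The construction has three stages, and each takes polynomial time. \qed

\section{Hardness of Schur-positivity}

\subsection{Circuits as symmetric functions}

Let $\Gamma(X,Y)$ be a circuit, where $X\in\{0,1\}^k$ and $k\ge1$. For $1\le i\le k$ put
\[
\lambda^{i,0}=(4i+4,\,4i+1,\,4i+1),\qquad\lambda^{i,1}=(4i+3,\,4i+3,\,4i).
\]
Define
\[
f_\Gamma=\sum_X\gap_\Gamma(X)\prod_{i=1}^ks_{\lambda^{i,X_i}},
\]
which is homogeneous of degree $n=\sum_{i=1}^k(12i+6)$. Let $\sigma(X)$ be the concatenation
$(\lambda^{k,X_k},\dots,\lambda^{1,X_1})$. It is a partition of $n$.

\begin{lemma}\label{private}
We have $\langle f_\Gamma,s_{\sigma(X)}\rangle=\gap_\Gamma(X)$. Hence $f_\Gamma\ge0$ if and only if
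$\gap_\Gamma(X)\ge0$ for all $X$.
\end{lemma}

\begin{proof}
The partitions $\lambda^{i,0}$ and $\lambda^{i,1}$ have equal size and are incomparable in dominance
order. Therefore the partitions $\sigma(X)$ are pairwise incomparable, and (F3) gives the first
statement. The second follows, since each product in the definition of $f_\Gamma$ is Schur-positive.
\end{proof}

\begin{lemma}\label{circuit}
Given $\Gamma$, one can construct lists $\xi_1,\dots,\xi_q$ and a partition $\eta$ such that
$h_\eta^\perp(r_{\xi_1}\cdots r_{\xi_q})=f_\Gamma$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is an acyclic network with the following nodes: inputs, each with one
outgoing wire; copy gates, with one incoming and two outgoing wires; \textsc{nand} gates, with two
incoming wires and one outgoing wire; and terminals, each with one incoming wire. One terminal is the
output, and the others discard their bits.

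Number the wires $1,\dots,W$ and let $H=n+2W+1$. For $1\le j\le2W$ put $b_j=p_{H+j}\,p_{H-j}$, which
has degree $2H$. Let $\eta$ be the partition whose parts are the $4W$ distinct numbers $H\pm j$. All
of them exceed $n$.

A \emph{state} of a node is an assignment of bits to its wires that obeys the rule of the node. Inputs
and terminals impose no rule. To each state we attach the product of the following factors:
\begin{itemize}
\item $b_{2e-\epsilon}$ for each outgoing wire $e$ carrying the bit $\epsilon$;
\item $b_{2e-1+\epsilon}$ for each incoming wire $e$ carrying the bit $\epsilon$;
\item $s_{\lambda^{i,\epsilon}}$ if the node is the input $X_i$ and its bit is $\epsilon$;
\item $(-1)^\epsilon$ if the node is the output and its bit is $\epsilon$.
\end{itemize}
Let $\Xi_v$ be the sum of these products over the states of the node $v$. It is homogeneous. By the
Jacobi--Trudi identity, it is a signed sum of boundedly many products, each of at most six functions
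$p_j$ and $h_j$. So \eqref{ribbonrules} rewrites it in polynomial time as $r_{\xi_v}$ for a list
$\xi_v$.

Choose one state at each node. The corresponding term of $\prod_v\Xi_v$ is $\pm p_\rho\,\phi$, where
$\phi=\prod_is_{\lambda^{i,X_i}}$ has degree $n$, and $\rho$ is a partition of $|\eta|$ into $4W$
parts, all exceeding $n$. To compute $h_\eta^\perp(p_\rho\phi)$, we adjoin variables
$t_1,\dots,t_{4W}$, so that $p_j$ becomes $p_j+\sum_it_i^j$, and take the coefficient of $t^\eta$. The
result has degree $n$. Hence every factor of $p_\rho$ must contribute a power of some $t_i$. This uses
up the whole degree of $t^\eta$, so
\[
h_\eta^\perp(p_\rho\phi)=\langle h_\eta,p_\rho\rangle\,\phi .
\]
The partitions $\rho$ and $\eta$ have the same number of parts, and those of $\eta$ are distinct. Thus
$\langle h_\eta,p_\rho\rangle$ is $1$ if $\rho=\eta$ and $0$ otherwise.

Finally, $\rho=\eta$ exactly when each $b_j$ is used once. This happens exactly when the two ends of
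every wire carry the same bit. The surviving terms therefore correspond to the inputs $(X,Y)$, and the
sign of such a term is $(-1)^{\Gamma(X,Y)}$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{theorem}\label{reduction}
Given a circuit $\Gamma(X,Y)$, one can construct partitions $\nu\subseteq\mu$ with the following
properties.
\begin{enumerate}
\item[(a)] The difference \eqref{square} is Schur-positive if and only if $\gap_\Gamma(X)\ge0$ for all
$X$.
\item[(b)] Given $X$, one can construct a partition whose coefficient in \eqref{square} has the same
sign (positive, zero or negative) as $\gap_\Gamma(X)$.
\item[(c)] We have $\supp(s_{\mu'}s_{\mu^c})\supseteq\supp(s_{\nu'}s_{\nu^c})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{realize} to the lists of Lemma \ref{circuit}, and replace $s_C$ by $s_Ch_\eta$.
This gives skew shapes $A,B,C$ such that $s_C^\perp(s_A-s_B)$ is a positive multiple of $f_\Gamma$. By
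(F2), $s_C^\perp s_A\ge h_1^n$.

Corollary \ref{skewing} now gives $\tilde A$ and $\tilde B$ with
$\supp s_{\tilde A}\supseteq\supp s_{\tilde B}$. Every coefficient of $f_\Gamma$ appears in
$s_{\tilde A}-s_{\tilde B}$, multiplied by a positive constant, and all remaining coefficients are
non-negative. Apply Theorem \ref{embed} to $\tilde A$ and $\tilde B$. Its three parts, together with
Lemma \ref{private}, give (a), (b) and (c).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
To certify that $s_A\ge s_B$ fails, guess a partition $\theta$ of $|B|$ and ask whether
$\langle s_B,s_\theta\rangle>\langle s_A,s_\theta\rangle$. Both sides count Littlewood--Richardson
tableaux, so this is one $\cl{PP}$ query. Thus (P1), (P2) and (P3) lie in $\cl{coNP}^{\cl{PP}}$.

By Theorem \ref{reduction}, (P3) is $\cl{coNP}^{\cl{PP}}$-hard, even on instances with the stated
containment of supports. Since (P3) is a special case of (P2) and (P1), the same holds for them.
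\end{proof}

\begin{corollary}
If one of \emph{(P1)}, \emph{(P2)}, \emph{(P3)} lies in $\cl{PH}$, then $\cl{PH}$ collapses.
\end{corollary}

\begin{proof}
If the problem lies in $\Sigma_k^{\cl P}$, then
$\cl{PH}\subseteq\cl{coNP}^{\cl{PP}}\subseteq\Sigma_k^{\cl P}$.
\end{proof}

\begin{corollary}
There is a polynomial-time map from circuits to pairs $\nu\subseteq\mu$ for which \eqref{square} is
always Schur-positive, and which has the following property. If the coefficient of $s_\theta$ in
\eqref{square}, as a function of the circuit and $\theta$, is in $\cl{\#P}$, then
$\cl{PH}=\Sigma_2^{\cl P}$.
\end{corollary}

\begin{proof}
Given a circuit $\Gamma_0(Y)$, let $g=\sum_Y(-1)^{\Gamma_0(Y)}$. Deciding whether $g=0$ is complete
for the exact counting class $\cl{C_=P}$. Apply Theorem \ref{reduction} to the circuit
$\Gamma_0(Y)\oplus\Gamma_0(Y')$, with one unused bit $X$. Its gap is $g^2$. So \eqref{square} is
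Schur-positive, and a coefficient that we can locate in polynomial time vanishes exactly when $g=0$.

If the coefficients are in $\cl{\#P}$, then $\cl{C_=P}\subseteq\cl{coNP}$. Since
$\cl{NP}^{\cl{PP}}=\cl{NP}^{\cl{C_=P}}$ by \cite{Tor}, we obtain
$\cl{PH}\subseteq\cl{NP}^{\cl{C_=P}}\subseteq\Sigma_2^{\cl P}$, as in \cite{IPP}.
\end{proof}

\section{Final Remarks}

The Main Theorem shows that the differences \eqref{square} are as general as any positivity question
of the usual kind. Take any family of homogeneous symmetric functions whose degrees are polynomial in
the input and whose Schur coefficients are differences of two $\cl{\#P}$ functions. Its
Schur-positivity problem lies in $\cl{coNP}^{\cl{PP}}$. So each instance can be rewritten, in
polynomial time, as a single instance of \eqref{square}.

Equality is much easier than inequality. One can test $s_A=s_B$ in randomized polynomial time by
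evaluating the two Jacobi--Trudi determinants at random values of $h_1,h_2,\dots$.

Our reduction adds many boxes to $\nu$, so it says nothing about the one-box case conjectured in
\cite{BO}. It shows that a usable criterion for \eqref{square} needs some restriction on the pair
$(\nu,\mu)$, unless $\cl{PH}$ collapses. We do not know the complexity of (P3) when $|\mu/\nu|$ is
bounded by an arbitrary constant. We also do not know the complexity of (P1) when $A$ and $B$ are both
ribbons. Section 4 works almost entirely with ribbons, but the shapes of Section 3 are far from being
ribbons.

\end{document}
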